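\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title[A short count of squares]{A Short Count of Squares in Piatetski-Shapiro Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Liu, Shparlinski and Zhang for the number of solutions to $\fl{n^c}=sm^2$ with $n\le N$. It covers every non-integer $c>1$ and every exponent pair, uniformly in $s$. An elementary inequality for the square of the sawtooth function replaces Vaaler's approximation theorem, the truncation of Fourier series and the optimisation lemma. We also show that one divided difference gives their unconditional upper bounds for $c>2$, with a saving of order $1/c$ in the exponent instead of $1/c^2$.
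\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and earlier work}

Fix a real $c>1$, $c\notin\N$. The arithmetic of the integers $\fl{n^c}$ has been a popular subject since Piatetski-Shapiro~\cite{PS} found infinitely many primes among them for $c$ near $1$. Liu, Shparlinski and Zhang~\cite{LSZ} asked how often they are squares, or fixed multiples of squares. For $s,N\in\N$ they introduced
$$
Q_c(s;N)=\#\left\{(m,n)\in\N^2:\ n\le N,\ \fl{n^c}=sm^2\right\}
$$
and its sum $\fQ_c(S,N)$ over square-free $s\le S$.

Their main result~\cite[Theorem~2.1]{LSZ} turns any exponent pair into an asymptotic formula for $Q_c(s;N)$. The proof begins with the classical reduction to sums of the sawtooth function $\psi$, as in~\cite{HB1}. Vaaler's theorem~\cite{Vaal}, which rests on the theory of extremal entire functions, then replaces each sum by two truncated Fourier expansions, and an optimisation lemma selects the point of truncation. W.~Zhang~\cite{Zh1,Zh2} later refined some results of~\cite{LSZ}. The argument can be shortened by quoting a ready-made bound for sums of $\psi$, such as~\cite[Lemma~4.3]{GrKol} or the version in~\cite[Corollary~2.2]{Zh2}, but the same work is then done inside the quoted bound.

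We keep the classical reduction and replace what follows it by the inequality
\begin{equation}
\label{eq:key}
\psi(x+t)^2\le(\psi(x)+t)^2 .
\end{equation}
It holds for all real $x$ and $t$, because $\psi(x+t)$ lies in $[-1/2,1/2]$ and differs from $\psi(x)+t$ by an integer. The cross term on the right contains $\psi$, which we wish to sum. The other terms involve only $t^2$ and $\psi^2$, whose Fourier series converges absolutely and so needs no truncation. Since $t$ is unrestricted, we choose it by equating two terms. Apart from the given exponent pair, the proof uses only the Fourier series of a parabola.

The underlying idea, to integrate once and recover the original sum by monotonicity, goes back to Landau and van der Corput; see~\cite{Kra} for its use in lattice point problems and~\cite{Pro} for related one-sided arguments in discrepancy theory. Inequality~\eqref{eq:key} is a one-line form of this idea.

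For $c>2$, the paper~\cite{LSZ} also gives upper bounds based on the square sieve~\cite{HB2}, the character sum estimate of Baker and Banks~\cite{BaBa} and the quadratic large sieve~\cite{HB3}. As a complement, we obtain their unconditional forms without these tools. Here we use divided differences, a standard device for integer points near a curve~\cite{FiTr,HuSa}. This part is independent of the proof of the asymptotic formula.

\subsection{Notation}

We put
$$
\gamma=1/c,\qquad e(x)=\exp(2\pi ix),\qquad \psi(x)=x-\fl{x}-1/2,
$$
and abbreviate $L<m\le 2L$ to $m\sim L$. Constants implied by $O$, $\ll$ and $\gg$ may depend on $c$, the exponent pair and $\eps$, but never on $h$, $s$, $S$ or $N$.

A pair $(\kappa,\lambda)$ with $0\le\kappa\le1/2\le\lambda\le1$ is an \emph{exponent pair} if, for every non-integer $\alpha>0$ and every $\eps>0$, there are $J\in\N$ and $\omega>0$ such that
\begin{equation}
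\label{eq:EP}
\sum_{m\sim L}e(f(m))\ll_{\alpha,\eps}
\left(yL^{\alpha-1}\right)^{\kappa+\eps}L^{\lambda+\eps}
+\left(yL^{\alpha-1}\right)^{-1}
\end{equation}
whenever $y>0$, $L\ge1$, and $f$ is a smooth real function with
$$
\left|\frac{f^{(j)}(x)}{(yx^\alpha)^{(j)}}-1\right|\le\omega
\qquad (1\le j\le J,\ L\le x\le 2L).
$$
We need only $\alpha=2\gamma$. Some texts, including~\cite{GrKol}, state the definition only for $\alpha<1$. We admit larger $\alpha$, as in~\cite[Chapter~8]{IwKow}. This is also the sense of the term in~\cite{LSZ}, where exponent pairs are applied with $\alpha=2\gamma$ for all $c>1$.

\section{Main Results}

\subsection{Results for a fixed $s$}

\begin{theorem}
\label{thm:asymp}
Let $c>1$, $c\notin\N$, and let $(\kappa,\lambda)$ be an exponent pair. Then, uniformly in $s\in\N$, as $N\to\infty$,
$$
Q_c(s;N)=\frac{\gamma}{2\gamma-1}\,s^{-1/2}N^{1-c/2}
+O\left(s^{-\rho}N^{\vartheta+o(1)}\right),
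$$
where
$$
\rho=\frac{\lambda}{2(1+\kappa)}
\qquad\text{and}\qquad
\vartheta=\frac{2\kappa+c\lambda}{2(1+\kappa)}.
$$
\end{theorem}

This contains~\cite[Theorem~2.1]{LSZ}, which is the same formula with the additional error term $s^{-(\lambda-\kappa)/2}N^{\kappa+c(\lambda-\kappa)/2+o(1)}$. That term does not arise in our proof. We do not claim its removal as new, since the bound in~\cite[Corollary~2.2]{Zh2} also avoids it.

The next bound needs no exponential sums.

\begin{theorem}
\label{thm:upper}
Let $c>1$, $c\notin\N$, and put
$$
k=\fl{c},\qquad \eta=\frac{2k-c}{k(k+1)}>0.
$$
Then, for all $s,N\in\N$,
$$
Q_c(s;N)\ll s^{-1/(k(k+1))}N^{1-\eta}.
$$
\end{theorem}

\subsection{Results on average over $s$}

Summing Theorem~\ref{thm:upper} over $s$ gives an explicit version of~\cite[Corollary~2.7]{LSZ}.

\begin{cor}
\label{cor:aver}
With $c$, $k$ and $\eta$ as in Theorem~\ref{thm:upper},
$$
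\fQ_c(S,N)\ll S^{1-1/(k(k+1))}N^{1-\eta}.
$$
Hence, for any fixed $\tau<(2k-c)/(k^2+k-1)$, the square-free part of $\fl{n^c}$ exceeds $N^\tau$ for all but $o(N)$ integers $n\le N$.
\end{cor}

For comparison, when $c>2$, Theorems~2.2 and~2.5 of~\cite{LSZ} give
\begin{equation}
\label{eq:old}
\begin{split}
Q_c(s;N)&\ll N^{1-\beta(c)/2+o(1)},\\
\fQ_c(S,N)&\ll \left(SN^{1-\beta(c)}+S^{3/4}N^{1-\beta(c)/2}\right)N^{o(1)}.
\end{split}
\end{equation}
Here $\beta(c)$ is any admissible saving in a character sum estimate, and~\cite{BaBa} supplies $\beta(c)=\beta/c^2$ with an unspecified absolute constant $\beta>0$. Corollary~\ref{cor:aver} and the trivial bound yield
$$
\fQ_c(S,N)\ll\min\{N,\,SN^{1-\eta}\}\le S^{3/4}N^{1-3\eta/4}.
$$
Moreover $\eta>1/(3c)$ for $c>2$. Thus both bounds in~\eqref{eq:old} hold unconditionally with $1/(2c)$ in place of $\beta(c)$.

We do not reprove~\eqref{eq:old} for hypothetical larger values of $\beta(c)$, and we do not treat the averaged formula~\cite[Theorem~2.3]{LSZ}.

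\section{Preparations}

\subsection{Sums of the sawtooth function}

Up to the constants, the following estimate is a familiar consequence of the Erd\H{o}s--Tur\'an inequality. We derive it directly from~\eqref{eq:key}.

\begin{lemma}
\label{lem:saw}
Let $0<\theta<1$ and $A,B>0$. If the real numbers $x_1,\ldots,x_R$ satisfy
$$
\left|\sum_{m=1}^R e(hx_m)\right|\le Ah^\theta+B/h
\qquad\text{for all } h\in\N,
$$
then
$$
\left|\sum_{m=1}^R\psi(x_m)\right|
\le\frac{(AR^\theta)^{1/(1+\theta)}}{\theta(1-\theta)}+B.
$$
\end{lemma}

\begin{proof}
Write $\Psi=\sum_m\psi(x_m)$ and $W(t)=\sum_m\psi(x_m+t)^2$. Given $\delta>0$, choose $t=\pm\delta$ with $t\Psi\le0$. Summing~\eqref{eq:key} over the points $x_m$ gives
$$
2\delta|\Psi|\le R\delta^2+W(0)-W(t).
$$
From the Fourier series
$$
\psi(x)^2=\frac1{12}+\frac1{\pi^2}\sum_{h=1}^\infty\frac{\cos 2\pi hx}{h^2}
$$
and the bound $|1-e(ht)|\le2\pi\min\{1,h\delta\}$, we get
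$$
W(0)-W(t)\le\sum_{h=1}^\infty\frac{\min\{1,h\delta\}}{h^2}\left(Ah^\theta+B/h\right)
\le\frac{A\delta^{1-\theta}}{\theta(1-\theta)}+2B\delta.
$$
In the last step, the sum of the decreasing function $h^{\theta-2}\min\{1,h\delta\}$ is bounded by its integral over $(0,\infty)$. Therefore
$$
2|\Psi|\le R\delta+\frac{A\delta^{-\theta}}{\theta(1-\theta)}+2B,
$$
and we take $\delta=(A/R)^{1/(1+\theta)}$.
\end{proof}

\subsection{Exponential sums}

We now apply the definition of an exponent pair to our two phases.

\begin{lemma}
\label{lem:exp}
Let $(\kappa,\lambda)$ be an exponent pair, let $\eps>0$, and suppose that $M=s^{-1/2}N^{c/2}\ge1$. For $u\in\{0,1\}$ and $h\in\N$,
$$
\sum_{m\le M}e\left(h(sm^2+u)^\gamma\right)
\ll (hN/M)^{\kappa+\eps}M^{\lambda+\eps}+\frac{1+M/N}{h}.
$$
\end{lemma}

\begin{proof}
The phase is $f(x)=yx^{2\gamma}(1+u/(sx^2))^\gamma$ with $y=hs^\gamma$. Since $2\gamma$ is not an integer, termwise differentiation of the binomial series gives
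$$
f^{(j)}(x)=(yx^{2\gamma})^{(j)}\left(1+O_j(x^{-2})\right)\qquad(x\ge2).
$$
So~\eqref{eq:EP} holds with $\alpha=2\gamma$ once $L$ exceeds a constant. It also holds for the remaining $L\ge1/2$, where its left side is $O(1)$ and its right side is $\gg1$.

Sum~\eqref{eq:EP} over those $L=M/2,M/4,\ldots$ that are at least $1/2$. Each term on its right is a nonzero power of $L$, and so gives a geometric series. The first term increases with $L$ and is controlled by its value at $L=M$. The second is controlled by its values at $L=1$ and $L=M$. The lemma follows, as $y\ge h$ and $yM^{2\gamma-1}=hN/M$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:asymp}}

\subsubsection{Preliminaries}
Put
$$
M=s^{-1/2}N^{c/2},\qquad
E=\left(N^\kappa M^\lambda\right)^{1/(1+\kappa)}=s^{-\rho}N^\vartheta.
$$
Both $Q_c(s;N)$ and the claimed main term are $O(\min\{M,N\})$. If $M<1$ then $E\ge M$, and if $M>N^2$ then $E\ge N$, so the theorem is trivial in these cases. Assume from now on that $1\le M\le N^2$. Since $\lambda\ge1/2$, we then have
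\begin{equation}
\label{eq:E}
E\ge M^{1/2}\ge\max\{1,M/N\}.
\end{equation}

The equation $\fl{n^c}=sm^2$ says that $a_m\le n<b_m$, where
$$
a_m=(sm^2)^\gamma,\qquad b_m=(sm^2+1)^\gamma.
$$
For a solution, $n\le N$ implies $m\le M$. Conversely, $m\le M$ implies $n^c<N^c+1\le(N+1)^c$, and so $n\le N$. Counting the integers in each interval $[a_m,b_m)$, we find
\begin{equation}
\label{eq:split}
Q_c(s;N)=\sum_{m\le M}(b_m-a_m)
+\sum_{m\le M}\psi(-b_m)-\sum_{m\le M}\psi(-a_m).
\end{equation}

\subsubsection{The main term}
The function $g(x)=\gamma(sx^2)^{\gamma-1}$ is decreasing, with $g(1)\le1$. By the mean value theorem, $g(m+1)\le b_m-a_m\le g(m)$. Hence
$$
\sum_{m\le M}(b_m-a_m)=\int_1^Mg(x)\,dx+O(1)
=\frac{\gamma}{2\gamma-1}\,s^{-1/2}N^{1-c/2}+O(1).
$$

\subsubsection{The error term}
Fix $0<\eps<1/2$. By Lemma~\ref{lem:exp}, both $x_m=-a_m$ and $x_m=-b_m$ satisfy the hypothesis of Lemma~\ref{lem:saw} with
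$$
R=\fl{M},\quad \theta=\kappa+\eps,\quad
A\ll N^{\kappa+\eps}M^{\lambda-\kappa},\quad B\ll1+M/N.
$$
The last two sums in~\eqref{eq:split} are therefore
$$
\ll\left(N^{\kappa+\eps}M^{\lambda+\eps}\right)^{1/(1+\kappa+\eps)}+1+M/N
\ll EN^{3\eps},
$$
by~\eqref{eq:E} and $MN\le N^3$. As $\eps$ is arbitrarily small, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $Y\ge1/2$ and put
$$
G=\left(sY^{2k-c}\right)^{1/(k(k+1))}.
$$
We claim that $\fl{n^c}=sm^2$ has $O(1+Y/G)$ solutions with $n\sim Y$. In proving this we may assume that $Y$ is large in terms of $c$.

Take any $k+1$ such solutions $(m_i,n_i)$, with $n_0<\cdots<n_k$, and form the divided difference
$$
\Delta=\sum_{i=0}^k\frac{m_i}{\prod_{j\ne i}(n_i-n_j)}.
$$
The denominators are nonzero integers, and
$$
0\le n_i^{c/2}-s^{1/2}m_i=\frac{n_i^c-sm_i^2}{n_i^{c/2}+s^{1/2}m_i}<Y^{-c/2}.
$$
By Rolle's theorem, the divided difference of a smooth function $F$ at $n_0,\ldots,n_k$ equals $F^{(k)}(\xi)/k!$ for some $\xi\in[n_0,n_k]$. With $F(x)=x^{c/2}$ this gives
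$$
s^{1/2}\Delta=\binom{c/2}{k}\xi^{c/2-k}+O\left(Y^{-c/2}\right).
$$
The binomial coefficient is nonzero because $c/2$ is not an integer, and the first term dominates because $k<c$. Thus
$$
0<|\Delta|\ll s^{-1/2}Y^{c/2-k}.
$$
It follows that $\Delta\prod_{i<j}(n_j-n_i)$ is a nonzero integer, whence
$$
(n_k-n_0)^{k(k+1)/2}\ge|\Delta|^{-1}\gg s^{1/2}Y^{k-c/2}.
$$
So any $k+1$ solutions satisfy $n_k-n_0\gg G$, which proves the claim.

If there is at least one solution with $n\sim Y$, then $s\le(2Y)^c$, and so $G\ll Y^{2/(k+1)}\ll Y$. The number of solutions with $n\sim Y$ is therefore always
$$
\ll Y/G=s^{-1/(k(k+1))}Y^{1-\eta}.
$$
Since $\eta<1$, summing over $Y=N/2,N/4,\ldots$ completes the proof. \qed

\end{document}
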